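\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\gotn}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Response solutions in strongly dissipative\\ forced systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gentile's theorem on quasi-periodic solutions of
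one-dimensional forced systems with large damping, near a zero of any odd order
of the averaged force. One application of the Leibniz rule shows that the
linearised operator has an inverse which is polynomially bounded in the damping
coefficient. Borel's lemma and the contraction principle then give the solution
and its smooth dependence on the parameters. No tree expansion, scale
decomposition or KAM iteration is needed.
\end{abstract}

\section{Introduction}
\label{sec:1}

The subject of this paper is the equation
\begin{equation}
\e \ddot x + \dot x + \e g(x) = \e f(\oo t) , \qquad x\in\RRR, \quad \oo\in\RRR^{d},
\label{eq:ode}
\end{equation}
which models a forced oscillator with large damping coefficient $1/\e$.
Gentile \cite{G1} proved that it has \textit{response solutions}, i.e.\
quasi-periodic solutions with frequency vector $\oo$, even near a degenerate
equilibrium of the averaged system. Our aim is an elementary proof of his theorem.

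The functions $g$ and $f$ are real analytic. In particular, for some $\Phi,\xi>0$,
\[
f(\pps) = \sum_{\nn\in\ZZZ^{d}} f_{\nn}\, \ee^{\ii\nn\cdot\pps} , \qquad
|f_{\nn}| \le \Phi\, \ee^{-\xi|\nn|} , \qquad \pps\in\TTT^{d},
\]
where $|\nn|=|\nu_{1}|+\ldots+|\nu_{d}|$. We write $\av{\cdot}$ for the average
over $\TTT^{d}$ and make two assumptions.

\begin{hyp}\label{hyp:1}
One has $\oo\cdot\nn\neq0$ for $\nn\neq\vzero$, and
$\sup_{\nn\neq\vzero} \ee^{-\rho|\nn|}/|\oo\cdot\nn|<\infty$ for every $\rho>0$.
\end{hyp}

\begin{hyp}\label{hyp:2}
The point $c_{0}\in\RRR$ is a zero of odd order $\gotn$ of $g-\av{f}$.
\end{hyp}

In \cite{G1} the vector $\oo$ satisfies the Bryuno condition
$\sum_{n} 2^{-n}\log(1/\alpha_{n})<\infty$, where
$\alpha_{n}=\min\{|\oo\cdot\nn| : 0<|\nn|\le 2^{n}\}$. This implies
Assumption \ref{hyp:1}: the terms of the series tend to zero, so that for large $n$
and $2^{n-1}<|\nn|\le2^{n}$ one has
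$1/|\oo\cdot\nn|\le1/\alpha_{n}\le \ee^{\rho2^{n-1}}\le \ee^{\rho|\nn|}$.

The case $\gotn=1$ goes back to Gentile, Bartuccelli and Deane \cite{GBD}.
Calleja, Celletti and de la Llave \cite{CCL} treated it by a contraction around
a truncated perturbation series, and in this case existence is now known for all
frequency vectors \cite{GV1,WL}. For $\gotn\ge3$ the proofs we know of use tree
expansions. Those in \cite{G1,G2} require a multiscale analysis and a resummation,
and \cite{GV2} deals with Liouvillean frequencies for $d=2$ by using two scales.
The simplest, and the closest to ours, is due to Corsi, Feola and Gentile \cite{CFG},
who impose the bound of Assumption \ref{hyp:1} only on the modes present in $f$.
They put the average of the linearised force into the propagator, and then
count the lines of each tree which carry a small denominator, first for
trigonometric polynomials and then for analytic $f$.
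Cheng, de la Llave and Wang \cite{CLW} apply contractions to related degenerate
equations. In their main theorems the solution is close to a non-zero constant,
so that the linearised operator is a small perturbation of one with
constant coefficients.

For \eqref{eq:ode} with $\gotn\ge3$ this last property fails, because the oscillating
part of $g'(x(t))$ is as large as its average. After the constant coefficient
part is factored out, the linearised operator becomes $1+K$, with $K$ bounded but not
small. Our main observation is that $K^{2}=O(\e)$, by the Leibniz rule. This single
identity, \eqref{eq:leibniz} below, replaces the trees and the counting lemmas.
It expresses in operator form the principle, which goes back to Siegel \cite{S},
that nearby Fourier modes cannot both have very small denominators.

The other ingredients are borrowed. The choice of the constant coefficient operator
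comes from \cite{CFG}, and the contraction around an approximate solution from
\cite{CCL}. The non-vanishing of the average of the linearised force and the
rescaling of the bifurcation equation are in \cite{G2,CFG}. Passing from a formal
solution to a smooth one through Borel's lemma is a classical device.
No result of these papers is used: we take for granted only the contraction
principle and the implicit function theorem in Banach spaces.

Section \ref{sec:2} states the results and introduces the range and bifurcation
equations, which are solved in Sections \ref{sec:3} and \ref{sec:4}.
Section \ref{sec:5} shows that Assumption \ref{hyp:2} is necessary, and
Section \ref{sec:6} comments on the scope of the method.

\section{Setting and statement of the results}
\label{sec:2}

Put $D=\oo\cdot\partial_{\pps}$ and $\Pi h=h-\av{h}$. A function
$x(t)=c+X(\oo t)$, with $\av{X}=0$, solves \eqref{eq:ode} provided that
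\begin{align}
DX+\e D^{2}X+\e\,\Pi g(c+X) &= \e\,\Pi f , \label{eq:range} \\
\av{g(c+X)} &= \av{f} . \label{eq:bif}
\end{align}
These are the \textit{range equation} and the \textit{bifurcation equation}.

\begin{theorem}\label{thm:1}
Let Assumptions \ref{hyp:1} and \ref{hyp:2} hold, and let $0<\sigma<\xi$.
For all $(\e,c)$ in a neighbourhood of $(0,c_{0})$ in $\RRR^{2}$ the range equation
has a real solution $X(\pps;\e,c)$ which is $C^{\infty}$ in $(\e,c)$ and vanishes at $\e=0$.
As a function of $\pps$ it is $2\pi$-periodic, has zero average and is analytic for
$\max_{j}|\mathrm{Im}\,\psi_{j}|<\sigma$. Moreover there is a $C^{\infty}$ function
$c(\e)$, with $c(0)=c_{0}$, such that
\[
x(t)=c(\e)+X(\oo t;\e,c(\e))
\]
solves \eqref{eq:ode} for all sufficiently small $|\e|$.
\end{theorem}

This contains the main theorem of \cite{G1}, where $\oo$ is a Bryuno vector and
$c(\e)$ is only claimed to be continuous. Smoothness of $c(\e)$ was obtained in
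\cite{G2}. We also recover the converse given in \cite{G1}.

\begin{theorem}\label{thm:2}
Let Assumption \ref{hyp:1} hold, let $f$ and $g$ be non-constant, and let $c_{0}\in\RRR$.
Then \eqref{eq:ode} has quasi-periodic solutions tending uniformly to $c_{0}$ as
$\e\to0$ if and only if $c_{0}$ satisfies Assumption \ref{hyp:2}.
\end{theorem}

The exclusion of constant $f$ and $g$ is tacit in \cite{G1} and cannot be omitted.
If $f$ is constant, every zero of $g-\av{f}$ is an equilibrium. If $g\equiv\av{f}$,
the equation is linear and has response solutions near every $c_{0}$.

\section{The small denominator equation}
\label{sec:3}

By translating $x$ and subtracting $\av{f}$ from $f$ and $g$, we may suppose that
\[
c_{0}=0, \qquad \av{f}=0, \qquad g(x)=x^{\gotn}q(x), \qquad q(0)\neq0 ,
\]
with $q$ analytic. If $f=0$, Theorem \ref{thm:1} holds with $X=0$ and $c(\e)=0$,
so we suppose $f\neq0$.

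For $s>0$ let $\calA_{s}$ be the Banach algebra of real functions on $\TTT^{d}$ with
\[
\|h\|_{s}=\sum_{\nn\in\ZZZ^{d}}|h_{\nn}|\,\ee^{s|\nn|}<\infty .
\]
Its elements are analytic in the strip of width $s$, and $f\in\calA_{s}$ for $s<\xi$.
The operator $D$ multiplies $h_{\nn}$ by $\ii\oo\cdot\nn$.
Assumption \ref{hyp:1} enters only through the fact that
\begin{equation}
D \text{ and } D^{-1}\Pi \text{ are bounded from } \calA_{s} \text{ to } \calA_{s'}
\text{ whenever } s'<s .
\label{eq:loss}
\end{equation}
In particular $u=D^{-1}f$ is a non-constant analytic function with zero average.

Fix $\tau\in(\sigma,\xi)$. Let $E_{0}=\Pi\calA_{\sigma}$, and let $E_{2}$ be the
Banach space of those $h\in E_{0}$ for which
$\|h\|_{E_{2}}=\|h\|_{\sigma}+\|D^{2}h\|_{\sigma}$ is finite. Then $\Pi\calA_{\tau}$
embeds continuously in $E_{2}$. The range equation reads $F(\e,c,X)=0$, with
\[
F(\e,c,X)=DX+\e D^{2}X+\e\,\Pi g(c+X)-\e f .
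\]
Since $g$ acts on small elements of $\calA_{\sigma}$ through its Taylor series,
$F$ is a $C^{\infty}$ map from a ball around the origin of $\RRR^{2}\times E_{2}$ to $E_{0}$,
and each of its derivatives is bounded there.

The parameters $(\e,c)$ vary in an open square $Q$ centred at the origin, which we
shrink finitely many times. The constants $C$ and the symbols $O(\cdot)$ are uniform
on $Q$, and $O(\e^{\infty})$ means $O(|\e|^{N})$ for every $N$. A $C^{\infty}$ map on $Q$ is
\textit{flat} if it and each of its derivatives are $O(\e^{\infty})$.

\begin{lemma}\label{lem:approx}
There is a $C^{\infty}$ map $Y\colon Q\to\Pi\calA_{\tau}$, each of whose derivatives is bounded,
such that $Y=\e u+O(\e^{2})$ and $R(\e,c)=F(\e,c,Y(\e,c))$ is flat.
\end{lemma}

\begin{proof}
A formal series $\sum_{k\ge1}\e^{k}u_{k}(c)$ solves $F=0$ if
\[
u_{1}=u, \qquad u_{k+1}=-Du_{k}-D^{-1}\Pi w_{k} \quad (k\ge1),
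\]
where $w_{k}$ is the coefficient of $\e^{k}$ in $g(c+\e u_{1}+\ldots+\e^{k}u_{k})$.
This coefficient is a polynomial in $u_{1},\ldots,u_{k}$ and $g'(c),\ldots,g^{(k)}(c)$.
By \eqref{eq:loss} and induction, each $u_{k}$ is a $C^{\infty}$ map from a fixed compact
interval around $c=0$ to $\Pi\calA_{s}$, for every $s<\xi$.

We now use Borel's construction. Take $\chi\in C^{\infty}(\RRR)$ with compact support
and equal to $1$ near $0$, and set
\[
Y(\e,c)=\sum_{k\ge1}\chi(\lambda_{k}\e)\,\e^{k}u_{k}(c) .
\]
For $\lambda_{k}\ge1$, the derivatives of order less than $k$ of the $k$-th term are bounded
in $\calA_{\tau}$ by $C_{k}/\lambda_{k}$, with $C_{k}$ independent of $\lambda_{k}$. Choose
$\lambda_{k}\ge2^{k}C_{k}$. Then the series and each differentiated series converge
uniformly, and the Taylor series of $Y$ in $\e$ at $\e=0$ is the formal solution.
Hence that of $R$ vanishes for every $c$, and $R$ is flat by Taylor's formula.
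\end{proof}

The linearisation $L=\partial_{X}F(\e,c,Y)\colon E_{2}\to E_{0}$ is given by
\[
Lh=Dh+\e D^{2}h+\e\,\Pi(ah), \qquad a=g'(c+Y) .
\]
We split $a=\mu+Db$, where $\mu=\av{a}\in\RRR$ and $b=D^{-1}\Pi a$.

\begin{lemma}\label{lem:mean}
If $Q$ is small enough and $\e\neq0$, then
\[
C^{-1}|\e|^{\gotn-1}\le|\mu|\le C, \qquad \|b\|_{\sigma}+\|Db\|_{\sigma}\le C|\mu| .
\]
\end{lemma}

\begin{proof}
Put $\delta=|\e|+|c|$. In the algebra $\calA_{\tau}$ one has
\[
a=\gotn\, q(0)\,(c+\e u)^{\gotn-1}+O(\delta^{\gotn}) .
\]
The polynomial $\av{(c+\e u)^{\gotn-1}}$ is homogeneous of degree $\gotn-1$ in $(\e,c)$.
It is positive away from the origin, because $\gotn-1$ is even and $u$ is not constant.
Thus it is at least $C^{-1}\delta^{\gotn-1}$, and for small $\delta$ we get
$C^{-1}\delta^{\gotn-1}\le|\mu|\le\|a\|_{\tau}\le C\delta^{\gotn-1}$.
Finally $\|b\|_{\sigma}+\|Db\|_{\sigma}\le C\|a\|_{\tau}$ by \eqref{eq:loss}.
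\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:inverse}
If $Q$ is small enough and $\e\neq0$, then $L$ is invertible and
$\|L^{-1}\|_{E_{0}\to E_{2}}\le C|\e|^{-\gotn}$.
\end{lemma}

\begin{proof}
Here $\|\cdot\|$ denotes the operator norm on $E_{0}$.
The operator $P=D+\e D^{2}+\e\mu$ multiplies $h_{\nn}$ by $p(\oo\cdot\nn)$, where
$p(y)=\ii y+\e(\mu-y^{2})$. We may assume $2\e^{2}|\mu|\le1$, and then
\[
|p(y)|^{2}=y^{2}+\e^{2}(\mu-y^{2})^{2}\ge\max\{y^{2},\ \e^{2}\mu^{2}+\e^{2}y^{4}\} .
\]
Therefore $P\colon E_{2}\to E_{0}$ has an inverse $G$, which commutes with $D$, and
\begin{equation}
\|G\|\le\frac{1}{|\e\mu|}, \qquad \|DG\|\le1, \qquad \|D^{2}G\|\le\frac{1}{|\e|} .
\label{eq:G}
\end{equation}
We have $L=(1+K)P$, where $Kh=\e\,\Pi\bigl((Db)\,Gh\bigr)$, and
$\|K\|\le\|Db\|_{\sigma}/|\mu|\le C$ by Lemma \ref{lem:mean}.

By the Leibniz rule, $(Db)\,Gh=D(b\,Gh)-b\,DGh$. Applying $\e\,G\,\Pi$ to both sides gives
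\begin{equation}
GKh=\e\,DG\,\Pi(b\,Gh)-\e\,G\,\Pi(b\,DGh) .
\label{eq:leibniz}
\end{equation}
Each term on the right contains one factor $DG$ and one factor $G$. Hence
$\|GK\|\le2\|b\|_{\sigma}/|\mu|\le C$, by \eqref{eq:G} and Lemma \ref{lem:mean}.
Since $K^{2}h=\e\,\Pi\bigl((Db)\,GKh\bigr)$, it follows that
\[
\|K^{2}\|\le|\e|\,\|Db\|_{\sigma}\|GK\|\le C|\e|\le 1/2
\]
for $Q$ small. So $1+K$ has the inverse $(1-K)(1-K^{2})^{-1}$, of norm at most $C$.
Thus $L^{-1}=G(1+K)^{-1}$, and
$\|G\|_{E_{0}\to E_{2}}\le|\e\mu|^{-1}+|\e|^{-1}\le C|\e|^{-\gotn}$.
\end{proof}

A flat error absorbs any fixed power of $1/\e$, so $Y$ can now be corrected to an exact solution.

\begin{lemma}\label{lem:exact}
If $Q$ is small enough, there is a flat map $h\colon Q\to E_{2}$ such that $F(\e,c,Y+h)=0$.
\end{lemma}

\begin{proof}
Put $H(\e,c,h)=F(\e,c,Y(\e,c)+h)$. Each derivative of $H$ is bounded for $(\e,c)\in Q$ and
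$h$ in a fixed small ball of $E_{2}$. For $\e\neq0$ consider
$T(h)=h-L^{-1}H(\e,c,h)$ on the ball $\|h\|_{E_{2}}\le|\e|^{\gotn+1}$.
By Lemmas \ref{lem:approx} and \ref{lem:inverse},
\[
T'(h)=L^{-1}\bigl(\partial_{h}H(\e,c,0)-\partial_{h}H(\e,c,h)\bigr)=O(\e),
\qquad T(0)=-L^{-1}R=O(\e^{\infty}) .
\]
Shrink $Q$ for the last time, so that $\|T'\|_{E_{2}\to E_{2}}\le1/2$ on the ball and
$\|T(0)\|_{E_{2}}\le|\e|^{\gotn+1}/4$. Then $T$ is a contraction of the ball into itself.
Its fixed point $h=h(\e,c)$ solves $H=0$ and satisfies
$\|h\|_{E_{2}}\le2\|T(0)\|_{E_{2}}$, so it is interior to the ball and is $O(\e^{\infty})$.
At this point $\partial_{h}H=L(1-T')$ has an inverse of norm $O(|\e|^{-\gotn})$.
By the implicit function theorem and the uniqueness of the fixed point,
$h$ is $C^{\infty}$ where $\e\neq0$.

Let $\partial^{\beta}$ be a derivative in $(\e,c)$ of order $|\beta|\ge1$.
Applying it to $H(\e,c,h(\e,c))=0$ we find
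\[
(\partial_{h}H)\,\partial^{\beta}h=-(\partial^{\beta}H)(\e,c,h)-S_{\beta} .
\]
Here $S_{\beta}$ is a finite sum, and each of its terms is a derivative of $H$ applied to
one or more of the vectors $\partial^{\gamma}h$ with $0<|\gamma|<|\beta|$. Moreover
$(\partial^{\beta}H)(\e,c,h)=\partial^{\beta}R+O(\|h\|_{E_{2}})=O(\e^{\infty})$.
Inverting $\partial_{h}H$ costs only a factor $|\e|^{-\gotn}$, so induction on $|\beta|$ gives
$\partial^{\beta}h=O(\e^{\infty})$ for all $\beta$.

Extend $h$ and all the $\partial^{\beta}h$ by zero to $\e=0$. Each extension is $O(\e^{2})$,
hence differentiable with zero differential at the points $(0,c)$.
Therefore $h$ is $C^{\infty}$ on $Q$ and flat. At $\e=0$ the equation holds because $Y=h=0$.
\end{proof}

The function $X=Y+h$ belongs to $C^{\infty}(Q,E_{2})$, solves the range equation and satisfies
$X=\e u+O(\e^{2})$. This proves the first part of Theorem \ref{thm:1}.

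\section{The bifurcation equation}
\label{sec:4}

We keep the normalisation of Section \ref{sec:3}. As in \cite{G2,CFG}, the substitution
$c=\e\zeta$ removes the degeneracy of \eqref{eq:bif}.

\begin{lemma}\label{lem:bif}
There is a $C^{\infty}$ function $c(\e)$, defined near $\e=0$, such that $c(0)=0$ and
$\av{g(c(\e)+X(\cdot;\e,c(\e)))}=0$.
\end{lemma}

\begin{proof}
Write $X=\e U$, where $U(\e,c)=\int_{0}^{1}(\partial_{\e}X)(\cdot;t\e,c)\,\mathrm{d}t$ is
$C^{\infty}$ and $U(0,c)=u$. For $c=\e\zeta$ one has
$\av{g(c+X)}=\e^{\gotn}\Gamma(\e,\zeta)$, where
\[
\Gamma(\e,\zeta)=\bigl\langle(\zeta+U)^{\gotn}\,q\bigl(\e(\zeta+U)\bigr)\bigr\rangle,
\qquad U=U(\e,\e\zeta),
\]
is $C^{\infty}$ near the line $\e=0$. The polynomial
$\Gamma(0,\zeta)=q(0)\av{(\zeta+u)^{\gotn}}$ has odd degree, and hence a real root $\zeta_{0}$.
Since $\gotn-1$ is even and $u$ is not constant,
\[
\partial_{\zeta}\Gamma(0,\zeta_{0})=\gotn\,q(0)\av{(\zeta_{0}+u)^{\gotn-1}}\neq0 .
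\]
The implicit function theorem gives a $C^{\infty}$ solution $\zeta(\e)$ of
$\Gamma(\e,\zeta)=0$, and we take $c(\e)=\e\zeta(\e)$.
\end{proof}

The proof of Theorem \ref{thm:1} is now complete.

\section{Zeroes of even order}
\label{sec:5}

If $g$ is not constant and Assumption \ref{hyp:2} fails, then $c_{0}$ is either a zero of
even order of $g-\av{f}$ or not a zero at all. In both cases there is a compact interval $I$
centred at $c_{0}$ on which $g-\av{f}$ does not change sign and vanishes at most at $c_{0}$.
Theorem \ref{thm:2} therefore follows from Theorem \ref{thm:1} and the next lemma.

\begin{lemma}\label{lem:even}
Let $I$ be as above, let Assumption \ref{hyp:1} hold and let $f$ be non-constant.
For $\e\neq0$, equation \eqref{eq:ode} has no quasi-periodic solution with values in $I$.
\end{lemma}

\begin{proof}
Let $x$ be such a solution. By the mean value theorem there are times $t_{k}\in[k,k+1]$
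at which $|\dot x|$ is at most the length of $I$. Integrate \eqref{eq:ode} over $[0,t_{k}]$,
divide by $\e t_{k}$ and let $k\to\infty$. Since $f(\oo t)$ has time average $\av{f}$,
we find that $g(x(t))-\av{f}$ has time average zero. This function is continuous,
quasi-periodic and of one sign, so it vanishes identically. Hence $x\equiv c_{0}$, and
\eqref{eq:ode} shows that $f(\oo t)$ is constant. As the orbit $\oo t$ is dense in
$\TTT^{d}$, $f$ is constant, a contradiction.
\end{proof}

\section{Conclusions and open problems}
\label{sec:6}

The proof inverts $D$ only to construct the formal series and the function $b$.
The contraction takes place in a fixed strip, so there is no infinite sequence of losses of
analyticity to be estimated. This is why the Bryuno series does not appear.

Among non-resonant vectors, Assumption \ref{hyp:1} is exactly the condition under which
Theorem \ref{thm:1} holds for every analytic $f$. If it fails, then for some $\rho>0$
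the symmetric set $\{\nn\neq\vzero:|\oo\cdot\nn|\le\ee^{-\rho|\nn|}\}$ is infinite.
Take $g(x)=x^{\gotn}$, and put $f_{\nn}=|\oo\cdot\nn|$ on this set and $f_{\nn}=0$ elsewhere.
Differentiating \eqref{eq:range} at $\e=0$ shows that $\partial_{\e}X$ would have infinitely
many Fourier coefficients of modulus one, which is impossible. This obstruction concerns
smoothness at $\e=0$. For existence alone under weaker conditions, and the questions left
open there, see \cite{GV2}.

Oddness of $\gotn$ is used here already in the range equation, through Lemma \ref{lem:mean},
whereas the multiscale analysis of \cite{G1} treats that equation without
Assumption \ref{hyp:2}. Neither theorem needs this generality, since Lemma \ref{lem:even}
is independent of the range equation. For even $\gotn$ the average $\mu$ can vanish at points
with $\e\neq0$, and we do not know whether an equally elementary argument solves the range
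equation there.

\end{document}
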